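\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OK}{\OO_K}
\newcommand{\OL}{\OO_L}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\PSL}{\mathrm{PSL}}
\renewcommand{\setminus}{{\smallsetminus}}

\begin{document}

\title{The smallest link orbifolds in homology spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

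\begin{abstract}
Atkinson and Futer determined the hyperbolic knot and link orbifolds of least volume whose base space is a $\ZZ_6$ homology sphere. We give a shorter proof, which uses neither the orbifold theorem nor cone deformations. The new step is an elementary volume bound for link orbifolds with a cusp.
\end{abstract}

\maketitle

\section{Introduction}

Volumes of hyperbolic $3$--manifolds are well ordered, by the work of J{\o}rgensen and Thurston, and so are volumes of hyperbolic $3$--orbifolds \cite{DM}. One may therefore ask for the smallest members of any given family. For closed manifolds, the answer is the following theorem \cite{GMM, Milley}, which is the source of the sharp constants below. All manifolds and orbifolds in this paper are orientable.

\begin{theorem}[Gabai--Meyerhoff--Milley]\label{thm:weeks}
Let $M_W$ be the Weeks manifold. Every closed hyperbolic $3$--manifold $M \neq M_W$ satisfies $\vol(M) > \vol(M_W) = 0.9427\ldots$.
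\end{theorem}

We are concerned with the following family.

\begin{define}
Let $\OO = \HH^3/\Gamma$, where $\Gamma \subset \PSL(2,\CC)$ is discrete. Write $X_\OO$ for the underlying manifold, or \emph{base space}, and $\Sigma_\OO$ for the singular locus. We call $\OO$ a \emph{hyperbolic link orbifold} if $\Sigma_\OO$ consists of disjoint simple closed curves. In that case every finite subgroup of $\Gamma$ is cyclic. The \emph{torsion order} of a component of $\Sigma_\OO$ is the order of its local group.
\end{define}

Let $\OK$ be the orbifold with base space $S^3$ whose singular locus is the knot $5_2$, with torsion order $3$. It has a half-turn symmetry whose axis misses the knot. The quotient $\OL$ is a link orbifold in $S^3$ with two singular curves, of orders $2$ and $3$. The Weeks manifold is a threefold cover of $\OK$ (see \cite{MV} and \cite[Section 1]{AF}), so
$$\vol(\OK) = \tfrac13 \vol(M_W) = 0.31423\ldots, \qquad \vol(\OL) = \tfrac16 \vol(M_W) = 0.15711\ldots.$$

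Atkinson and Futer conjectured that $\OL$ is smaller than every other hyperbolic link orbifold. See Futer and Shalen \cite{FS} for recent progress. The main evidence for the conjecture is \cite[Theorem 1.5]{AF}, which is the result we reprove.

\begin{theorem}[Atkinson--Futer]\label{thm:main}
Suppose that $\OO$ is a hyperbolic link orbifold and that $H_1(X_\OO;\ZZ_6)=0$.
\begin{enumerate}
\item When $\Sigma_\OO$ has one component, $\vol(\OO) \geq \vol(\OK)$, and only $\OK$ attains this bound.
\item When $\Sigma_\OO$ has several components, $\vol(\OO) \geq \vol(\OL)$, and only $\OL$ attains this bound.
\end{enumerate}
\end{theorem}

If all torsion orders are $2$ or $3$, the homological hypothesis provides a manifold cover of degree at most $6$, and Theorem \ref{thm:weeks} applies. We take this step from \cite{AF}. The difficulty lies in the higher orders.

The original proof lowers those orders to $3$ and asks whether the new orbifold is still hyperbolic. The orbifold theorem divides this question into three cases. The first needs Kojima's cone deformations and the Schl\"afli formula. The second needs Dunbar's classification of geometric orbifolds and the volume of an exceptional example. The third needs the results of Adams--Schoenfeld and Atkinson--Rafalski on totally geodesic turnovers. We leave the torsion orders as they are, and replace all three cases by one estimate, which has no homological hypothesis.

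\begin{theorem}\label{thm:high}
Let $\OO$ be a hyperbolic link orbifold in which some component of $\Sigma_\OO$ has torsion order at least $4$. Then $\vol(\OO) > 0.158$. If $\Sigma_\OO$ is a knot, then $\vol(\OO) > 0.37$.
\end{theorem}

To prove it, we drill out that component and bound the volume of what remains. Atkinson and Futer use drilling in this way for their other results, when some order is at least $7$ \cite[Lemma 2.3]{AF} or all orders equal $4$ \cite[Section 5]{AF}. For a single component of order $4$, their bound $0.507\ldots$ for cusped link orbifolds \cite[Lemma 2.2]{AF} would only give a volume of about $0.096$. Our contribution is to raise that bound to $\sqrt3/2 = 0.866\ldots$ by a direct calculation, which is just enough.

Besides standard facts, Theorem \ref{thm:high} uses three published results: the collar theorem of Gehring and Martin, the drilling inequality of Agol and Dunfield, and the Cao--Meyerhoff bound for cusped manifolds. The last two are deep. However, the drilling inequality and a stronger form of the Cao--Meyerhoff bound already enter the proof of Theorem \ref{thm:weeks}, on which both proofs of Theorem \ref{thm:main} depend. No computer calculation is needed beyond those inside the cited theorems.

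\subsection*{Organization}
Section \ref{sec:cusp} proves the bound for cusped orbifolds. Section \ref{sec:drill} deduces Theorem \ref{thm:high}, and Section \ref{sec:cover} deduces Theorem \ref{thm:main}. The drilling inequality is usually stated for a single geodesic, so Appendix \ref{app:link} records why it holds for links.

\section{Volume bounds in the presence of a cusp}\label{sec:cusp}

This section establishes the following estimate.

\begin{proposition}\label{prop:cusp}
Let $\Gamma \subset \PSL(2,\CC)$ be a discrete group of finite covolume, all of whose finite subgroups are cyclic. Suppose that the stabilizer of $\infty$ is a rank two lattice $\Lambda$ of translations. Then $\vol(\HH^3/\Gamma) \geq \sqrt3/2$.
\end{proposition}

The closest earlier work is Adams' study of small cusps \cite{Adams-limit, Adams-small}. The involution $g$ below comes from his argument (compare \cite[Lemma 2.1]{Adams-small}), as does the idea of examining the smaller horoballs that a short translation creates. Our way of counting the volume outside the cusp follows \cite{GMM}.

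We begin with plane geometry. Let $a$ be the length of a shortest nonzero vector of $\Lambda \subset \CC$, let $A$ be the area of $\CC/\Lambda$, and let $\rho$ be the greatest distance from a point of $\CC$ to $\Lambda$.

\begin{lemma}\label{lem:lattice}
Every lattice in $\CC$ satisfies
$$4\rho^2 \leq a^2 + A^2/a^2, \qquad A \geq \tfrac{\sqrt3}{2}\, a^2, \qquad A \geq \sqrt2\, a\rho .$$
\end{lemma}

\begin{proof}
The lattice points lie at intervals of $a$ along parallel lines that are $A/a$ apart. This gives the first inequality.

A reduced basis of $\Lambda$ spans a triangle with shortest side $a$ and angles $\theta_1 \leq \theta_2 \leq \theta_3$, where $\pi/3 \leq \theta_3 \leq \pi/2$. Thus $A \geq a^2 \sin\theta_3$, which gives the second inequality. Copies of this triangle tile $\CC$, so its circumradius $R$ is at least $\rho$. Since $\theta_2 \geq (\pi-\theta_3)/2$,
$$A = 2aR\sin\theta_2\sin\theta_3 \geq a\rho \cdot 4u(1-u^2), \quad \text{where } u = \sin(\theta_3/2) \in \big[\tfrac12, \tfrac1{\sqrt2}\big].$$
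The concave function $4u(1-u^2)$ takes the values $3/2$ and $\sqrt2$ at the endpoints.
\end{proof}

Next, we normalize $\Gamma$ in the upper half-space $\{(z,t) : t>0\}$. Call $(c,d)$ a \emph{row} if it is the bottom row of a matrix in $\mathrm{SL}(2,\CC)$ representing an element of $\Gamma$. If $c \neq 0$, this element sends the horoball $B = \{t>1\}$ to a horoball of Euclidean diameter $1/|c|^2$. Rescale so that $B/\Lambda$ is a maximal cusp, which means that the least nonzero value of $|c|$ is $1$. The cusp has volume $A/2$, so we may assume for the rest of this section that $A < \sqrt3$.

The images of $B$ of diameter $1$ project to disjoint disks of diameter $1$ in $\CC$. A packing of the plane by equal disks has density at most $\pi/\sqrt{12}$, so two $\Lambda$--orbits of these disks would force $A \geq \sqrt3$. Hence there is only one orbit. Choose $g \in \Gamma$ with $|c|=1$. Both $gB$ and $g^{-1}B$ have diameter $1$, so after composing $g$ with an element of $\Lambda$ we have $g(\infty) = g^{-1}(\infty)$. Conjugating by a translation and a rotation, we arrange that $g(z) = -1/z$. Write $T_\lambda$ for translation by $\lambda \in \Lambda$, and set
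$$g_\lambda = T_\lambda\, g = \begin{pmatrix} \lambda & -1 \\ 1 & 0 \end{pmatrix} \in \Gamma .$$
Right multiplication by $g_\lambda$ acts on rows by
\begin{equation}\label{eq:row}
(c,d) \longmapsto (c\lambda + d,\, -c).
\end{equation}
In particular, $gg_\lambda$ has row $(\lambda,-1)$, and therefore $a \geq 1$. One step of the Euclidean algorithm now restricts the possible rows.

\begin{lemma}\label{lem:gap}
If $(c,d)$ is a row and $0<|c|<1/\rho$, then $c = \pm1$ and $d \in \Lambda$. Consequently, every $\lambda \in \Lambda$ other than $0, \pm 1$ satisfies $|\lambda| \geq 1/\rho$.
\end{lemma}

\begin{proof}
Choose $\lambda \in \Lambda$ within distance $\rho$ of $-d/c$. Then $|c\lambda+d|<1$, so \eqref{eq:row} and our normalization give $c\lambda+d=0$. An element with row $(0,-c)$ fixes $\infty$, hence is a translation. Thus $c = \pm1$ and $d = \mp\lambda$. The last assertion is the case of the row $(\lambda,-1)$.
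\end{proof}

\begin{lemma}\label{lem:area}
We have $A \geq 7/5$.
\end{lemma}

\begin{proof}
If $1 \notin \Lambda$, then $a\rho \geq 1$ by Lemma \ref{lem:gap}, and $A \geq \sqrt2$ by Lemma \ref{lem:lattice}.

Otherwise $a=1$ and $\Lambda = \ZZ + \tau\ZZ$, where $\tau = x+iA$ and $|x| \leq 1/2$. Suppose that $A<7/5$, and put $s = |\tau|^2$. Lemmas \ref{lem:lattice} and \ref{lem:gap} give
$$\tfrac43 \;<\; 1/\rho^2 \;\leq\; s \;<\; \tfrac14 + \tfrac{49}{25} \;<\; \tfrac{20}{9}.$$
The real part of $\tau + 2/\tau = x(1+2/s) + iA(1-2/s)$ has absolute value less than $5/4$, so it lies within $1/2$ of some $k \in \{0,\pm1\}$. Set $w = \tau(k-\tau)-2$. Then
$$|\tau w|^2 \;=\; s^2\, |k - \tau - 2/\tau|^2 \;\leq\; \tfrac14 s^2 + 2(s-2)^2 \;\leq\; \tfrac43 ,$$
because this convex function of $s$ equals $4/3$ at both $s=4/3$ and $s=20/9$. Hence $|\tau w| < 1/\rho \leq |\tau|$, and in particular $|w|<1$.

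By \eqref{eq:row}, the element $g\, g_\tau\, g_{k-\tau}\, g_\tau$ has row $(\tau w, -1-w)$. If $w$ were nonzero, Lemma \ref{lem:gap} would place it in $\Lambda$, contradicting $a=1$. So $w=0$, and
$$j = g_\tau\, g_{k-\tau} = \begin{pmatrix} 1 & -\tau \\ k-\tau & -1 \end{pmatrix}.$$
Now $j$ and $g$ have trace $0$, while $jg$ has trace $-k \in \{0,\pm1\}$. Thus $j$ and $g$ are involutions whose product has order $2$ or $3$. They generate a finite group that is not cyclic, contrary to hypothesis.
\end{proof}

It remains to convert area into volume.

\begin{proof}[Proof of Proposition \ref{prop:cusp}]
We have reduced to the case $7/5 \leq A < \sqrt3$. Put $h = \frac12\sqrt{1+A^2} < 1$. Since $1 \leq a^2 \leq 2A/\sqrt3 \leq A^2$, Lemma \ref{lem:lattice} gives $\rho \leq h$.

An element with row $(c,d)$, where $c \neq 0$, strictly lowers every point outside its isometric hemisphere, which has center $-d/c$ and radius $1/|c|$. Therefore the region outside all these hemispheres, taken modulo $\Lambda$, embeds in $\HH^3/\Gamma$. By Lemma \ref{lem:gap}, any hemisphere that rises above height $h$ has radius $1$ and is centered on $\Lambda$. At a height $t \in (h,1)$, these hemispheres remove at most $\pi(1-t^2)$ from the Euclidean area $A$ of the horizontal torus. So $\vol(\HH^3/\Gamma)$ is at least
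$$F(A) \;=\; \frac{A}{2h^2} - \int_h^1 \frac{\pi(1-t^2)}{t^3}\,dt \;=\; \frac{2(A-\pi)}{1+A^2} + \frac{\pi}{2}\left(1 - \log\frac{1+A^2}{4}\right).$$
The function $(1+A^2)^2 F'(A) = 2(1-A^2) + \pi A(3-A^2)$ is decreasing for $A \geq 1$. Hence the minimum of $F$ on $[7/5,\sqrt3]$ occurs at an endpoint. Finally, $F(7/5) = 0.8670\ldots$ and $F(\sqrt3) = \sqrt3/2 = 0.8660\ldots$.
\end{proof}

\section{Drilling a curve of torsion order at least $4$}\label{sec:drill}

We now turn to Theorem \ref{thm:high}, starting with the three results that its proof quotes. The first follows from \cite[Theorem 4.18]{GM}. The constants for each $n$, of which the smallest occurs at $n=4$, are also listed in \cite[Section 3]{AF2}.

\begin{theorem}[Gehring--Martin]\label{thm:collar}
Suppose that two rotations of the same order $n \geq 4$ lie in a discrete subgroup of $\PSL(2,\CC)$, and that their axes have no common point in $\HH^3$ or at infinity. Then the distance $\delta$ between the axes satisfies $\cosh\delta \geq (1+\sqrt3)/2$.
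\end{theorem}

The second is \cite[Theorem 10.1]{AST}, in the form given in \cite[Section 3]{ACS}, with the volume of the tube replaced by the larger number $\vol(M)$. See Appendix \ref{app:link} for the case of several components.

\begin{theorem}[Agol--Dunfield]\label{thm:drill}
Let $L$ be a geodesic link in a closed hyperbolic $3$--manifold $M$, with an embedded open tubular neighborhood of radius $r$. Then $N = M \setminus L$ has a complete hyperbolic metric, and
$$\vol(N) \leq \coth^3(2r)\left(1+\frac{1}{\cosh 2r}\right)\vol(M).$$
\end{theorem}

The third is the main result of \cite{CM}.

\begin{theorem}[Cao--Meyerhoff]\label{thm:cm}
Every cusped hyperbolic $3$--manifold has volume at least $2.0298\ldots$.
\end{theorem}

We will drill in a manifold cover, and return to the orbifold by the following standard consequence of rigidity.

\begin{lemma}\label{lem:group}
Let $\OO = \HH^3/\Gamma$ be a closed link orbifold, and $M \to \OO$ a regular manifold cover with finite deck group $G$. Let $\alpha$ be a component of $\Sigma_\OO$, and let $N \subset M$ be the complement of its preimage, with its complete hyperbolic metric. Then the orbifold group $\Gamma' = \pi_1(\OO \setminus \alpha)$ embeds in $\PSL(2,\CC)$ as a group of covolume $\vol(N)/|G|$ that satisfies the hypotheses of Proposition \ref{prop:cusp}. If $\Sigma_\OO = \alpha$, then $\Gamma'$ is torsion-free.
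\end{lemma}

\begin{proof}
The group $\Gamma'$ consists of all lifts of elements of $G$ to the universal cover $\widetilde N$, so $\Gamma'/\pi_1 N = G$. The natural surjection $\Gamma' \to \Gamma$ commutes with the maps to $G$, so its kernel lies in the torsion-free group $\pi_1 N$. Thus finite subgroups of $\Gamma'$ inject into $\Gamma$, and are cyclic. For the same reason $\Gamma'$, like $\Gamma$, has no nontrivial finite normal subgroup.

By Mostow--Prasad rigidity, each element of $\Gamma'$ acts on $\pi_1 N \subset \PSL(2,\CC)$ as conjugation by a unique isometry. This isometry preserves orientation because $G$ does. The resulting homomorphism $\Gamma' \to \PSL(2,\CC)$ is the identity on $\pi_1 N$, so its kernel is finite, hence trivial. Its image contains $\pi_1 N$ with index $|G|$, so it is discrete and has the stated covolume.

Parabolic fixed points correspond equivariantly to maximal parabolic subgroups of $\pi_1 N$, and so to lifts of the ends of $N$ to $\widetilde N$. The stabilizer in $\Gamma'$ of such a point is therefore the fundamental group $\ZZ^2$ of the nonsingular torus around $\alpha$. Place the point at $\infty$. Its stabilizer is abelian and contains a nontrivial translation, so it consists of translations.

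If $\Sigma_\OO = \alpha$, then $\Gamma'$ is the fundamental group of the aspherical manifold $N/G$, hence is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We may assume that $\OO = \HH^3/\Gamma$ has finite volume. Since $\Sigma_\OO$ consists of closed curves, any cusp of $\OO$ is a torus cusp, and then $\vol(\OO) \geq \sqrt3/2$ by Proposition \ref{prop:cusp}. So suppose that $\OO$ is closed.

Let $\alpha$ be a component of $\Sigma_\OO$ of order $n \geq 4$. Its lifts to $\HH^3$ are disjoint axes of rotations of order $n$. They are also axes of loxodromic elements of the discrete group $\Gamma$, so no two share an endpoint. By Theorem \ref{thm:collar}, their open $r$--neighborhoods are disjoint, where $\cosh 2r = (1+\sqrt3)/2$. For this value of $r$,
$$\coth^3(2r)\left(1+\frac1{\cosh 2r}\right) \;=\; \frac{\sqrt3}{(2\sqrt3-3)^{3/2}} \;<\; 5.48 .$$

Selberg's lemma provides a regular manifold cover $M \to \OO$ with finite deck group $G$. Apply Theorem \ref{thm:drill} to the preimage of $\alpha$ and divide by $|G|$. With $\Gamma'$ as in Lemma \ref{lem:group}, we obtain
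$$\vol(\OO) \;>\; \vol(\HH^3/\Gamma') \,/\, 5.48 .$$
By Proposition \ref{prop:cusp}, the right side exceeds $0.866/5.48 > 0.158$. If $\Sigma_\OO$ is a knot, then $\HH^3/\Gamma'$ is a cusped manifold, and Theorem \ref{thm:cm} improves this to $2.0298/5.48 > 0.37$.
\end{proof}

\section{Mod $6$ homology and the minimizers}\label{sec:cover}

With the higher orders excluded, the covering argument of \cite[Section 3]{AF} finishes the proof. We carry it out with a single cyclic cover. For uniqueness, we use the fact that the isometry group of $M_W$ is dihedral of order $12$; see \cite{MV}.

\begin{named}{Theorem \ref{thm:main}}
Suppose that $\OO$ is a hyperbolic link orbifold and that $H_1(X_\OO;\ZZ_6)=0$.
\begin{enumerate}
\item When $\Sigma_\OO$ has one component, $\vol(\OO) \geq \vol(\OK)$, and only $\OK$ attains this bound.
\item When $\Sigma_\OO$ has several components, $\vol(\OO) \geq \vol(\OL)$, and only $\OL$ attains this bound.
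\end{enumerate}
\end{named}

\begin{proof}
We may assume that $\OO$ has finite volume. If it has a cusp, or a torsion order at least $4$, then Proposition \ref{prop:cusp} or Theorem \ref{thm:high} gives the desired inequality strictly. So suppose that $\OO$ is closed and that every torsion order is $2$ or $3$.

Poincar\'e duality gives $H_2(X_\OO;\ZZ_6) \cong H^1(X_\OO;\ZZ_6) = 0$. By the exact sequence of the pair $(X_\OO, X_\OO \setminus \Sigma_\OO)$, the meridians of $\Sigma_\OO$ form a basis for $H_1(X_\OO \setminus \Sigma_\OO;\ZZ_6)$ as a free $\ZZ_6$--module. Send the meridian of each component of order $n$ to $6/n \in \ZZ_6$. This defines a homomorphism $\pi_1(\OO) \to \ZZ_6$ that is injective on every local group, so its kernel is torsion-free.

Thus $\OO = M/C$, where $M$ is a closed hyperbolic manifold and $C$ is a cyclic group of isometries. We have $|C| \leq 6$, and $|C| \leq 3$ if $\Sigma_\OO$ is a knot. By Theorem \ref{thm:weeks},
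$$\vol(\OO) \;=\; \vol(M)/|C| \;\geq\; \vol(M_W)/|C| ,$$
which proves both inequalities.

Equality requires $M = M_W$, with $|C|=3$ in part (1) and $|C|=6$ in part (2). The dihedral group of order $12$ has exactly one cyclic subgroup of each of these orders. Hence at most one orbifold attains each bound, and we know that $\OK$ and $\OL$ do.
\end{proof}

\appendix

\section{The drilling inequality for links}\label{app:link}

The argument of Agol and Dunfield treats each tube separately, and their inequality is applied to links in \cite{AF, AF2}. For completeness, we give their argument in that generality. It rests on the following consequence of Perelman's work, from \cite[Theorem 3.1 and Proposition 4.2]{AST} (numbered as in the arXiv version).

\begin{theorem}[Agol--Storm--Thurston]\label{thm:ast}
Let a closed $3$--manifold $W$ be formed by gluing two compact Riemannian manifolds along their boundaries by an isometry. Suppose that both have scalar curvature at least $-6$, and that their outward mean curvatures have nonnegative sum at each boundary point. Then $\vol(W)$ is at least the total hyperbolic volume of the hyperbolic pieces of $W$.
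\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:drill}]
The manifold $N$ is hyperbolic by results of Kerckhoff and Thurston; see \cite[Section 2]{Agol}. By continuity in $r$, we may assume that the closed $r$--neighborhood $U$ of $L$ is embedded. Its boundary has a flat metric $\sigma$, mean curvature $\coth 2r$, and area $2\vol(U)\coth r$.

Given $\kappa > \coth 2r$, choose $S$ with $\kappa\tanh \kappa S = \coth 2r$. Join two copies of the exterior of $U$ by $\partial U \times [-S,S]$, carrying the metric
$$dt^2 + \frac{\cosh^2 \kappa t}{\cosh^2 \kappa S}\,\sigma .$$
All sectional curvatures are at least $-\kappa^2$, and the outward mean curvatures sum to zero. The resulting closed manifold $W$ has two hyperbolic pieces, each a copy of $N$. After rescaling by $\kappa$, Theorem \ref{thm:ast} gives $2\vol(N) \leq \kappa^3\vol(W)$.

As $\kappa \to \coth 2r$, the volume of $\partial U \times [-S,S]$ tends to
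$$\mathrm{Area}(\partial U)\tanh 2r = 2\vol(U)\left(1+\frac{1}{\cosh 2r}\right).$$
Therefore $\vol(N) \leq \coth^3(2r)\big(\vol(M) + \vol(U)/\cosh 2r\big)$, and $\vol(U) \leq \vol(M)$ gives the stated bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams-limit} C.~Adams, \emph{Limit volumes of hyperbolic three-orbifolds}, J. Differential Geom. \textbf{34} (1991), 115--141.

\bibitem{Adams-small} C.~Adams, \emph{Noncompact hyperbolic $3$-orbifolds of small volume}, Topology '90, de Gruyter, Berlin, 1992, 1--15.

\bibitem{Agol} I.~Agol, \emph{Volume change under drilling}, Geom. Topol. \textbf{6} (2002), 905--916.

\bibitem{ACS} I.~Agol, M.~Culler, and P.~B. Shalen, \emph{Dehn surgery, homology and hyperbolic volume}, Algebr. Geom. Topol. \textbf{6} (2006), 2297--2312.

\bibitem{AST} I.~Agol, P.~A. Storm, and W.~P. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken $3$-manifolds}, with an appendix by N.~Dunfield, J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077. arXiv:math/0506338.

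\bibitem{AF} C.~K. Atkinson and D.~Futer, \emph{Small volume link orbifolds}, Math. Res. Lett. \textbf{20} (2013), 995--1016. arXiv:1211.5057.

\bibitem{AF2} C.~K. Atkinson and D.~Futer, \emph{The lowest volume $3$-orbifolds with high torsion}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5809--5827. arXiv:1507.07894.

\bibitem{CM} C.~Cao and G.~R. Meyerhoff, \emph{The orientable cusped hyperbolic $3$-manifolds of minimum volume}, Invent. Math. \textbf{146} (2001), 451--478.

\bibitem{DM} W.~D. Dunbar and G.~R. Meyerhoff, \emph{Volumes of hyperbolic $3$-orbifolds}, Indiana Univ. Math. J. \textbf{43} (1994), 611--637.

\bibitem{FS} D.~Futer and P.~B. Shalen, \emph{The underlying manifold of a low-volume hyperbolic $3$-orbifold}, preprint, 2026. arXiv:2609.16212.

\bibitem{GMM} D.~Gabai, R.~Meyerhoff, and P.~Milley, \emph{Minimum volume cusped hyperbolic three-manifolds}, J. Amer. Math. Soc. \textbf{22} (2009), 1157--1215.

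\bibitem{GM} F.~W. Gehring and G.~J. Martin, \emph{Commutators, collars and the geometry of M\"obius groups}, J. Anal. Math. \textbf{63} (1994), 175--219.

\bibitem{MV} A.~Mednykh and A.~Vesnin, \emph{Visualization of the isometry group action on the Fomenko--Matveev--Weeks manifold}, J. Lie Theory \textbf{8} (1998), 51--66.

\bibitem{Milley} P.~Milley, \emph{Minimum volume hyperbolic $3$-manifolds}, J. Topol. \textbf{2} (2009), 181--192.

\end{thebibliography}

\end{document}
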